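# A least unpinned orbit equivalence relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a Borel equivalence relation $\mathbb M$, a restriction of equality of countable sets of reals, and prove a dichotomy in ZFC. A Borel equivalence relation classifiable by a Polish group action is either pinned or above $\mathbb M$ in Borel reducibility, and not both. The same holds for potentially $\mathbf\Pi^0_3$ relations. This solves the basis problem for unpinned relations in these classes and answers a question of Panagiotopoulos and Shani. We also show that a Polish group is CLI exactly when it does not classify $\mathbb M$, and we characterize all unpinned Borel equivalence relations by homomorphisms from $\mathbb M$.

## 1. Introduction

Let $E$ be an analytic equivalence relation on a Polish space $Y$. An *$E$-pin* is a forcing $P$ together with a name $\tau$ for a point of $Y$, such that $P\times P$ forces $\tau_{\rm left}\mathrel E\tau_{\rm right}$. It is *trivial* if, for some ground model point $y$, some (equivalently, every) condition forces $\tau\mathrel E y$. The relation $E$ is *pinned* if all its pins are trivial. Pinnedness passes downward under Borel reducibility $\le_B$, and it is one of the basic tools for proving nonreducibility [Ka, Ch. 17]. The standard unpinned relation is $=^+$, equality of the ranges of two sequences of reals.

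### Previous results

Kechris asked whether $=^+$ is the least unpinned Borel equivalence relation. The following was known.

* Zapletal [Z] answered no. His counterexample $E_{\rm Zap}$ is the restriction of $=^+$ to the cliques of a Borel graph.
* Larson and Zapletal [LZ, Ch. 2] showed that the answer is yes in the choiceless Solovay model derived from a measurable cardinal.
* Panagiotopoulos and Shani [PS] found an unpinned relation $E_{\rm BKL}$, the injective Bernoulli shift of $\mathrm{Aut}(\mathcal N_2^{\rm BKL})$, with the same pinned cardinal as $E_{\rm Zap}$ and with $E_{\rm BKL}\not\le_B E_{\rm Zap}$. They asked whether $E_{\rm Zap}\le_B E_{\rm BKL}$ and, if not, whether the two form a minimal basis for the unpinned relations [PS, Question 5].
* A Polish group is *CLI* if it has a compatible complete left-invariant metric. Hjorth [H] proved that orbit relations of CLI groups are pinned. Thompson [Th] proved that every other Polish group has some unpinned orbit relation. Such a group need not classify $=^+$: a non-Archimedean group does so only if it involves $S_\infty$ (Allison [A]).

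To my knowledge, no minimal unpinned Borel relation was known in ZFC, and no basis theorem was known even below $=^+$.

### The relation $\mathbb M$

Let $r_k$ be the exponent of $2$ in $k+1$. Put $m_0=1$ and $m_{k+1}=2m_k-r_k$. Then $r_k<m_k$, and every natural number equals $r_k$ for infinitely many $k$. Define increasing maps $e^0_k,e^1_k:m_k\to m_{k+1}$ by
$$e^0_k(i)=i,\qquad e^1_k(i)=\begin{cases}i&\text{if } i<r_k,\\ i+m_k-r_k&\text{if } i\ge r_k.\end{cases}$$
Let $X$ be the compact space of all $x\in\prod_k m_k$ such that $x(k+1)\in\{e^0_k(x(k)),e^1_k(x(k))\}$ for all $k$.

Write $x\preceq_k y$ if $x(k)\le y(k)$ and for each $l\ge k$ there is $\epsilon<2$ with
$$x(l+1)=e_l^\epsilon(x(l))\quad\text{and}\quad y(l+1)=e_l^\epsilon(y(l)).$$
Write $x\preceq y$ if $x\preceq_k y$ for some $k$. A *branch* is a nonempty, countable, downward closed chain in $(X,\preceq)$.

**Definition.** $\mathbb M$ is the restriction of $=^+$ to the sequences in $X^\omega$ that enumerate a branch.

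### New results

**Theorem A.** *Let $E$ be a Borel equivalence relation. Suppose that $E$ is Borel reducible to the orbit relation of a Borel action of a Polish group, or that $E$ is potentially $\mathbf\Pi^0_3$. Then exactly one of the following holds:*

1. *$E$ is pinned;*
2. *$\mathbb M\le_B E$.*

The group is arbitrary, and its orbit relation need not be Borel. In particular, the theorem covers every Borel relation classifiable by countable structures. Since $\mathbb M\le_B{=^+}$, the relation $\mathbb M$ belongs to both classes and is the least unpinned member of each.

**Theorem B.** *A Polish group $G$ is not CLI if and only if $\mathbb M$ is Borel reducible to the orbit relation of a continuous action of $G$ on a Polish space.*

Write $X_{\prec x}=\{y:y\prec x\}$. Call $x$ a *limit point* if this set is nonempty and has no largest element.

**Theorem C.** *An arbitrary Borel equivalence relation $E$ is unpinned if and only if there is a Borel homomorphism from $\mathbb M$ to $E$ that sends $X_{\prec x}$ and $X_{\prec y}$ to different classes whenever $x\prec y$ are limit points.*

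**Corollary D.**

1. *$\mathbb M$ is minimal among all unpinned Borel equivalence relations. Every basis for them contains a relation bireducible with $\mathbb M$.*
2. *The second part of [PS, Question 5] has a negative answer. If $E_{\rm Zap}\not\le_B E_{\rm BKL}$, then these two relations do not form a basis.*

*Proof.* For (1), Theorem A applies to every $E\le_B\mathbb M$. For (2), Theorem A puts $\mathbb M$ below both relations. If neither reduces to the other, then neither reduces to $\mathbb M$. ∎

I do not know whether Theorem A holds for every Borel $E$. By Corollary D, this is equivalent to the existence of a least unpinned Borel equivalence relation.

### Method

The order $X$ is a Borel version of Velleman's simplified $(\omega,1)$-morasses [V]; see also Todorčević's construction schemes [To]. We use its branches as index sets for an Ehrenfeucht–Mostowski construction that starts from any $\omega_1$-chain of countable structures, in the spirit of Keisler [Ke]. Applied to a pin, this gives a homomorphism from $\mathbb M$ to $E$. It can be made a reduction unless the pin has a countable covering property (Theorem 5.1). For group actions, an induction modelled on metric Scott analysis [BDNT] shows that the covering property makes the pin trivial.

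We use standard absoluteness for analytic and coanalytic statements without further comment.

## 2. The order $X$

Say that $x$ is *idle* at $k$ if $x(k)<r_k$. Otherwise $x$ *stays* at $k$ if $x(k+1)=x(k)$, and *jumps* at $k$ if not. Thus $x$ jumps at $k$ exactly when $x(k+1)\ge m_k$. Note that $x(k+1)$ determines $x(k)$.

Two points *disagree* at $k$ if one jumps and the other stays. So $x\preceq_k y$ means that $x(k)\le y(k)$ and there is no disagreement at any $l\geq k$. Two points are comparable exactly when they disagree finitely often. We write $\prec_k$ and $\prec$ for the strict relations.

**Lemma 2.1.**

1. *The relations $\preceq_k$ are partial orders, increasing with $k$. Both $\preceq_k$ and $\prec_k$ are closed.*
2. *For each $y$, $k$ and $i\le y(k)$, there is a unique $x\preceq_k y$ with $x(k)=i$.*
3. *The predecessors of a point form a countable chain.*
4. *If $A\ne B$ are branches then, after possibly exchanging them, some $x\in A$ has the following property: for every $y\in B$, $x(k)>y(k)$ for infinitely many $k$.*

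*Proof.* Suppose $x\preceq_k y$ and $l\ge k$. Then $x(l)\le y(l)$. If $x$ is not idle at $l$, then neither is $y$, and $x$ does what $y$ does. This rule gives transitivity, and it determines $x$ from $x(k)$ and $y$. It also shows that two points $\preceq_k y$ cannot disagree at any $l\ge k$. Parts (1)–(3) follow.

For (4), if $B\subsetneq A$, take $x\in A\setminus B$. If neither branch contains the other, take $x\in A\setminus B$ and $y_0\in B\setminus A$. They are incomparable, so by symmetry we may assume that there are infinitely many $k$ at which $x$ jumps and $y_0$ stays. Each $y\in B$ is comparable with $y_0$, so it jumps at only finitely many of these $k$. At the others, $y(k+1)<m_k\le x(k+1)$. ∎

By (2), predecessors can be enumerated in a Borel way. Hence the domain of $\mathbb M$ is Borel.

The next lemma is a form of Velleman's theorem that $(\omega,1)$-morasses exist [V]. We include a proof.

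**Lemma 2.2.** *There is a sequence $(x_\alpha)_{\alpha<\omega_1}$ in $X$ such that $X_{\prec x_\beta}=\{x_\alpha:\alpha<\beta\}$ for every $\beta$.*

*Proof.* Call $y$ *extendible* if, for all $x\preceq y$ and $j\in\omega$, there are infinitely many $k$ such that $r_k=x(k)+j$ and $y$ does not jump at $k$. We choose extendible points $x_\alpha$ by recursion, starting with the constant sequence $x_0=0$.

*Successor step.* If $y(k)+j<m_k$, then $(y(l)+j)_{l\ge k}$ is the tail of a unique point $y+j$ of $X$. From level $k$ on it jumps exactly when $y$ does, so $y\preceq_k y+j$. If $y$ is extendible, then $m_k-y(k)\to\infty$, so $y+j$ exists for every $j$. The strict predecessors of $y+1$ are the points $\preceq y$, and $y+1$ is extendible. Put $x_{\alpha+1}=x_\alpha+1$.

*Limit step.* Enumerate the points already chosen as $A=\{a_n:n\in\omega\}$. We choose points $y_n\in A$ above $a_0,\dots,a_{n-1}$ and increasing integers $k_n$. Start with any $y_0\in A$ and $k_{-1}=-1$.

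Given $y_n$, take $b\in A$ above $y_n$ and $a_n$. By extendibility of $b$ and $y_n$, there is $k_n>k_{n-1}$ such that:

* (i) $y_n\preceq_{k_n}b$, $a_n\preceq_{k_n}b$, $r_{k_n}=y_n(k_n)$, and $b$ does not jump at $k_n$;
* (ii) for each $j\le n$ and $x\in\{y_n,a_0,\dots,a_{n-1}\}$, there is $k\in(k_{n-1},k_n)$ such that $r_k=x(k)+j$ and $y_n$ does not jump at $k$.

Put $y_{n+1}=b+(m_{k_n}-b(k_n))\in A$. Then $b\prec_{k_n+1}y_{n+1}$, and
$$y_{n+1}(k_n+1)=m_{k_n}=e^1_{k_n}(y_n(k_n)).$$
So $y_{n+1}$ and $y_n$ agree on $[0,k_n]$. Let $y=\lim_n y_n$.

If $l\le k_n$ and $x\prec_l y_n$, then $x\prec_l y_{n+1}$. Indeed, nothing changes before level $k_n$, the point $x$ is idle at $k_n$, and transitivity applies from $k_n+1$ on. By induction and closedness,
$$l\le k_n\ \text{ and }\ x\prec_l y_n\quad\Longrightarrow\quad x\prec_l y.\tag{2.1}$$
Since $a_n\prec_{k_n+1}y_{n+1}$, this gives $A\subseteq X_{\prec y}$.

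Conversely, suppose $x\prec y$, say $x\prec_{k_n}y$. Take $x'\prec_{k_n}y_n$ with $x'(k_n)=x(k_n)$. Then $x'\in A$, and $x'=x$ by (2.1) and Lemma 2.1(2). Thus $X_{\prec y}=A$. Finally, (ii) makes $y$ extendible. ∎

**Corollary 2.3.** *$\mathbb M$ is unpinned.*

*Proof.* Collapse $\omega_1$, and let $\sigma$ name an enumeration of $\{x_\alpha:\alpha<\omega_1\}$. By Lemma 2.1(2), this set remains downward closed in the extension. So $\sigma$ is a pin. No ground model sequence enumerates the set, so the pin is nontrivial. ∎

## 3. Transferring structure from $\omega_1$ to $X$

Let $\Lambda$ be the set of nonzero countable limit ordinals. We identify finite sets of ordinals with their increasing enumerations. Call $S\subseteq[\Lambda]^m$ *large* if it meets $[D]^m$ for every club $D\subseteq\omega_1$. If a large set is partitioned into countably many pieces, then one piece is large.

**Lemma 3.1.** *Let $S\subseteq[\Lambda]^{m_k}$ be large and let $h:\Lambda\to\omega_1$ be regressive. Then the set*
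$$S'=\{c\in[\Lambda]^{m_{k+1}}:\ c\circ e^0_k\in S,\ \ c\circ e^1_k\in S,\ \ h(c(m_k))<c(r_k)\}$$
*is large.*

*Proof.* Write $m=m_k$ and $r=r_k$, and fix a club $D$. For $\rho\in[\omega_1]^r$ and $\xi<\omega_1$, let
$$U(\rho,\xi)=\{a(r):a\in S\cap[D]^m,\ a{\restriction}r=\rho,\ h(a(r))=\xi\}.$$
Suppose all these sets are bounded. Let $D'\subseteq D$ be a club of ordinals $\delta$ such that $\sup U(\rho,\xi)<\delta$ whenever $\rho\subseteq\delta$ and $\xi<\delta$. Any $a\in S\cap[D']^m$ then satisfies $a(r)<a(r)$, which is absurd.

So some $U(\rho,\xi)$ is unbounded. Choose two tuples $a,b$ as in its definition with $b(r)>\max a$. Then $a\cup b\in S'\cap[D]^{m_{k+1}}$. ∎

**Lemma 3.2 (Transfer).** *Suppose we are given:*

* *functions $c_n$ on $\omega_1\times\omega_1$ with countable ranges, for $n\in\omega$;*
* *a function $N:\omega\times[\omega_1]^{<\omega}\to\omega$;*
* *regressive functions $h_k:\Lambda\to\omega_1$, for $k\in\omega$.*

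*Then there are tuples $a_k\in[\Lambda]^{m_k}$ with the following properties, where $\alpha_k(x)$ denotes $a_k(x(k))$.*

1. *If $x\preceq_k y$ or $y\preceq_k x$, and $n\le\max\{k,N(k,a_k)\}$, then $c_n(\alpha_l(x),\alpha_l(y))$ is the same for all $l\ge k$.*
2. *$h_k(a_{k+1}(m_k))<a_{k+1}(r_k)$ for every $k$.*

*In particular, for comparable $x,y$, each sequence $\big(c_n(\alpha_l(x),\alpha_l(y))\big)_l$ is eventually constant.*

*Proof.* We choose large sets $S_k\subseteq[\Lambda]^{m_k}$ recursively. Begin with $[\Lambda]^1$ if $k=0$. Otherwise begin with the set that Lemma 3.1 gives for $S_{k-1}$ and $h_{k-1}$. Pass to a large subset on which $\max\{k,N(k,a)\}$ has a constant value $N_k$. Then pass to a large subset $S_k$ on which $c_n(a(i),a(j))$ is constant for each $n\le N_k$ and $i,j<m_k$.

Choose any $a_k\in S_k$. Property (2) is immediate. For (1), there is a composition $e:m_k\to m_l$ of maps $e^\epsilon_j$ with $e(x(k))=x(l)$ and $e(y(k))=y(l)$. Both $a_k$ and $a_l\circ e$ belong to $S_k$, and the conclusion follows. ∎

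When $N$ or the $h_k$ are not specified below, take them to be zero.

## 4. From a pin to a homomorphism

Let $E$ be an analytic equivalence relation on $Y$. Every Polish space is a continuous bijective image of a closed subset of $\omega^\omega$, and closed relations pull back to closed relations. So we assume that $Y\subseteq\omega^\omega$ is closed. Fix a tree $T$ on $\omega\times\omega\times\omega$ such that
$$y\mathrel Ez\iff\exists w\ (y,z,w)\in[T].$$

An *abstract pin* is a nonempty quasi-order $Q$ with relations $p\Vdash u$, for $u\in\omega^{<\omega}$, and $(p,q)\Vdash t$, for $t\in T$, satisfying the following.

* (P1) Both relations persist to smaller conditions.
* (P2) The sequences forced by a given $p$ are pairwise comparable, and so are the nodes forced by a given pair.
* (P3) If $(p,q)\Vdash(u,v,w)$, then $p\Vdash u$ and $q\Vdash v$.
* (P4) For all $p,q,n$, there are $p'\le p$, $q'\le q$ and $t$ of length $n$ with $(p',q')\Vdash t$.

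An $E$-pin $(P,\tau)$ makes $P$ an abstract pin. To see this, fix a $P\times P$-name $\dot w$ such that $(\tau_{\rm left},\tau_{\rm right},\dot w)$ is forced to lie in $[T]$, and record which initial segments are forced.

Let $Q$ be a countable abstract pin. A decreasing sequence $(p_i)$ in $Q$ is *adequate* if, for all $q$ and $n$, some pair $(p_i,q')$ with $q'\le q$ forces a node of length $n$. By (P4), adequacy amounts to meeting countably many dense sets. The *value* of an adequate sequence is the union of the $u$ forced by its terms.

**Lemma 4.1.** *The values of all adequate sequences in $Q$ lie in a single $E$-class, which we denote by $[Q]$.*

*Proof.* Let $(p_i)$ and $(p_i')$ be adequate, with values $y$ and $y'$. Choose a decreasing sequence $(q_n)$ such that, for each $n$, some $(p_i,q_n)$ and some $(p'_j,q_n)$ force nodes of length $n$. Let $z$ be the union of the sequences forced by the $q_n$. By (P1)–(P3), the nodes forced by the pairs $(p_i,q_n)$ determine an element $(y,z,w)$ of $[T]$. So $y\mathrel Ez$, and likewise $y'\mathrel Ez$. ∎

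**The construction.** Let $(P_\alpha)_{\alpha<\omega_1}$ be an increasing chain of countable elementary substructures of the abstract pin $P$. Each $P_\alpha$ is an abstract pin. Fix surjections $\nu_\alpha:\omega\to P_\alpha$. Apply Lemma 3.2 to a list $(c_n)$ that includes the following functions of $(\alpha,\beta)$, for all $i,j,n,u,t$.

* (C1) The truth values of $\nu_\alpha(i)\le\nu_\alpha(j)$, of $\nu_\alpha(i)\Vdash u$, and of $(\nu_\alpha(i),\nu_\alpha(j))\Vdash t$.
* (C2) A chosen triple $(i',j',t')$ such that $\nu_\alpha(i'),\nu_\alpha(j'),t'$ witness (P4) for $\nu_\alpha(i),\nu_\alpha(j),n$.
* (C3) The least $l$ with $\nu_\beta(l)=\nu_\alpha(i)$, or a default symbol if there is none.

Work in the reduced power $P^\omega/\mathrm{Fin}$, where a relation holds if it holds at all but finitely many coordinates. For $x\in X$ and a branch $A$, define
$$\nu_x(i)=\big[k\mapsto\nu_{\alpha_k(x)}(i)\big],\qquad P_x=\{\nu_x(i):i\in\omega\},\qquad P_A=\bigcup_{x\in A}P_x.$$

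If $x\preceq y$, then $\alpha_k(x)\le\alpha_k(y)$ for large $k$. Since (C3) is eventually constant, $P_x\subseteq P_y$. Properties (P1)–(P3) pass to substructures of the reduced power. Since (C2) is eventually constant, each $P_x$ satisfies (P4). Hence every $P_A$ is a countable abstract pin.

**Lemma 4.2.** *There is a Borel homomorphism from $\mathbb M$ to $E$ that sends each branch $A$ to $[P_A]$.*

*Proof.* An enumeration $(x_j)$ of $A$ gives the enumeration $(\nu_{x_j}(i))_{i,j}$ of $P_A$. The relations of $P_A$ on these indices are Borel in $(x_j)$, because $\alpha_k(x)$ depends only on $x(k)$. Build an adequate sequence by always choosing the first suitable index, and output its value. ∎

## 5. The covering theorem

**Theorem 5.1.** *Let $E$ be an analytic equivalence relation on a Polish space $Y$, with $\mathbb M\not\le_B E$. Let $(P,\tau)$ be an $E$-pin and let $p_0\in P$. Suppose $E\subseteq\bigcup_mK_m$, where each $K_m\subseteq Y^2$ is closed. Then there is a countable set $C$ of conditions below $p_0$ such that*
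$$\{q\in P:\ \exists p\in C\ \exists m\ \ (q,p)\Vdash(\tau_{\rm left},\tau_{\rm right})\in K_m\}$$
*is dense in $P$.*

*Proof.* We use the setting of Section 4. For conditions $q,p$ in any two abstract pins, say that $(q,p)$ *escapes* $K_m$ if there are $q'\le q$, $p'\le p$ and $u,v$ such that
$$q'\Vdash u,\qquad p'\Vdash v,\qquad([u]\times[v])\cap K_m=\emptyset.$$
Since $K_m$ is closed, a pair in $P\times P$ escapes $K_m$ exactly when it does not force $(\tau_{\rm left},\tau_{\rm right})\in K_m$.

Suppose the conclusion fails. We can then choose conditions $q_\alpha$ and an increasing chain of countable elementary substructures $P_\alpha\ni q_\alpha,p_0$ recursively, so that:

> $(*)$ If $\beta<\alpha$, $q\le q_\alpha$, $p\in P_\beta$ and $p\le p_0$, then $(q,p)$ escapes every $K_m$.

Choose enumerations with $\nu_\alpha(0)=q_\alpha$ and $\nu_\alpha(1)=p_0$, and fix the list (C1)–(C3).

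Next we define the function $N$. Given $k$ and a finite $F\subseteq\omega_1$, consider all $\alpha,\beta\in F$ and $i,j,m\le k$ such that $(\nu_\alpha(i),\nu_\beta(j))$ escapes $K_m$. By elementarity, in each case we can choose $i',j',u,v$ with $([u]\times[v])\cap K_m=\emptyset$ and
$$\nu_\alpha(i')\le\nu_\alpha(i),\quad \nu_\alpha(i')\Vdash u,\qquad \nu_\beta(j')\le\nu_\beta(j),\quad\nu_\beta(j')\Vdash v.\tag{5.1}$$
Let $N(k,F)$ bound the positions in our list of the finitely many (C1) functions that record these facts. Each fact in (5.1) concerns just one of the two ordinals. This is what allows us to use it for incomparable points of $X$.

Run the construction of Section 4 with this $N$. We show that the resulting homomorphism is a reduction, which contradicts the hypothesis.

Let $A\ne B$ be branches, with $x\in A$ as in Lemma 2.1(4). We identify $p_0$ with the constant sequence, which belongs to $P_B$.

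**Claim.** *If $q\le\nu_x(0)$ in $P_A$ and $p\le p_0$ in $P_B$, then $(q,p)$ escapes every $K_m$.*

Write $q=\nu_{x'}(i)$ and $p=\nu_y(j)$, with $x'\in A$ and $y\in B$. For all large $k$,
$$\nu_{\alpha_k(x')}(i)\le q_{\alpha_k(x)}\quad\text{and}\quad\nu_{\alpha_k(y)}(j)\le p_0.$$
Choose such a $k\ge i,j,m$ with $y(k)<x(k)$. Then $\alpha_k(y)<\alpha_k(x)$. By $(*)$, the pair $(\nu_{\alpha_k(x')}(i),\nu_{\alpha_k(y)}(j))$ escapes $K_m$.

Take the witnesses (5.1) that were chosen for this pair in defining $N(k,a_k)$. Apply Lemma 3.2(1) to the pairs $(x',x')$ and $(y,y)$. It shows that (5.1) holds with $\alpha=\alpha_l(x')$ and $\beta=\alpha_l(y)$ for every $l\ge k$. So $\nu_{x'}(i')$, $\nu_y(j')$, $u$ and $v$ witness the claim.

Using the claim, build adequate sequences in $P_A$ and $P_B$ together, starting from $\nu_x(0)$ and $p_0$. At the $m$-th step, extend so that the two conditions force a rectangle disjoint from $K_m$. The resulting pair of values lies outside $\bigcup_mK_m$, hence outside $E$. Therefore $[P_A]\ne[P_B]$. ∎

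**Corollary 5.2.** *Let $E$ be analytic with $\mathbb M\not\le_B E$, and let $(P,\tau)$ be an $E$-pin. Suppose $K\supseteq E$ is $F_\sigma$ for the square of some Polish topology giving the Borel structure of $Y$. Then there is a countable $R\subseteq Y$ such that*
$$P\Vdash\exists b\in R\ \ (\tau,b)\in K.$$

*Proof.* Work in that topology and in the setting of Section 4. Write $K=\bigcup_mK_m$ with $K_m$ closed, and take $C$ from Theorem 5.1. For $p\in C$, choose $b_p\in Y$ such that each initial segment of $b_p$ is forced by some extension of $p$.

If $(q,p)$ does not escape $K_m$, then $q\Vdash(\tau,b_p)\in K_m$. Otherwise an extension of $q$ would force $(\tau,b_p)$ into a rectangle disjoint from $K_m$, and $(q,p)$ would escape. So $R=\{b_p:p\in C\}$ works. ∎

## 6. Proof of Theorem A

The alternatives exclude each other by Corollary 2.3. Assume $\mathbb M\not\le_B E$, and let $(P,\tau)$ be an $E$-pin. We show that it is trivial.

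### 6.1. Relations classifiable by Polish group actions

Let $h:Y\to Z$ be a Borel reduction of $E$ to the orbit relation of a Borel action of a Polish group $G$ on a Polish space $Z$. Fix a dense set $\{g_n\}\subseteq G$. Let $\|g\|$ be the distance from $g$ to $1$ in a compatible left-invariant metric.

For Borel $S\subseteq Z$, define a numerical Vaught transform by
$$\phi_S(z)=\inf\Big(\{1\}\cup\big\{r>0:\{g:\|g\|<r,\ gz\in S\}\text{ is nonmeager}\big\}\Big).$$
This function is Borel, since category quantifiers preserve Borel sets. Directly from the definition,
$$|\phi_S(gz)-\phi_S(z)|\le\|g\|,\qquad\phi_{\bigcup_nS_n}=\inf_n\phi_{S_n}.\tag{6.1}$$
If $S$ is invariant, then $\phi_S$ is $0$ on $S$ and $1$ off $S$.

For a countable family $\mathcal A$ of Borel sets, let
$$d_{\mathcal A}(z,z')=\sup_{S\in\mathcal A}|\phi_S(z)-\phi_S(z')|.$$
This is a Borel pseudometric. By (6.1), each map $g\mapsto gz$ is continuous for it.

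Call $W\subseteq Z$ *full* if it is Borel and invariant, and $P\Vdash h(\tau)\in W$. Countable intersections of full sets are full.

**Step 1.** *For every countable $\mathcal A$, there is a full set that is $d_{\mathcal A}$-separable.*

For $i,j\in\omega$, put
$$K^{ij}=\{(a,b)\in Y^2:\exists n\ \ d_{\mathcal A}(g_jh(a),g_nh(b))\le2^{-i}\}.$$
This set contains $E$. It is $F_\sigma$ for a Polish topology on $Y$ that makes all the functions $a\mapsto\phi_S(g_nh(a))$, for $S\in\mathcal A$ and $n\in\omega$, continuous.

Apply Corollary 5.2 to each $K^{ij}$, and let $R$ be the union of the resulting countable sets. Put $R'=\{g_nh(b):n\in\omega,\ b\in R\}$ and
$$W=\{z:\forall j\ \ d_{\mathcal A}(g_jz,R')=0\}.$$
Then $W$ is Borel and $P\Vdash h(\tau)\in W$. By continuity, $z\in W$ exactly when the whole orbit of $z$ lies in the $d_{\mathcal A}$-closure of $R'$. So $W$ is invariant and separable.

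**Step 2.** *For each $1\le\xi<\omega_1$, there are a countable family $\mathcal A_\xi$ and a full set $W_\xi$ with the following properties, where $d_\xi=d_{\mathcal A_\xi}$. The space $(W_\xi,d_\xi)$ is separable, and $\phi_S$ is $1$-Lipschitz on it for every $S\in\mathbf\Sigma^0_\xi(Z)$.*

For $\xi=1$, let $\mathcal A_1$ be a countable base of $Z$, and use (6.1) and Step 1.

Let $\xi>1$. For each $1\le\eta<\xi$, choose a countable base of $(W_\eta,d_\eta)$ consisting of balls. These are Borel subsets of $Z$. Let $\mathcal A_\xi$ be the union of these bases. By Step 1, choose a full, $d_\xi$-separable set $W_\xi\subseteq\bigcap_{1\le\eta<\xi}W_\eta$.

By (6.1), it suffices to check that $\phi_B$ is $1$-Lipschitz when $B\in\mathbf\Pi^0_\eta$ and $\eta<\xi$. By the induction hypothesis, the set
$$O=\{w\in W_\eta:\phi_{Z\setminus B}(w)>0\}$$
is open in $(W_\eta,d_\eta)$. So it is a union of members of $\mathcal A_\xi$, and $\phi_O$ is $1$-Lipschitz for $d_\xi$.

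For $z\in W_\eta$, we have $gz\in O$ exactly when $\{g':g'z\in B\}$ is comeager in a neighborhood of $g$. By the Baire property, the sets $\{g:gz\in O\}$ and $\{g:gz\in B\}$ differ by a meager set. Thus $\phi_B=\phi_O$ on $W_\eta$, which completes the induction.

**Step 3.** *The pin is trivial.*

The analytic set
$$\{(h(a),g\,h(b)):g\in G,\ \neg(a\mathrel Eb)\}$$
is disjoint from the orbit relation. Here we use that $E$ is Borel. Both sets are invariant under the action of $G$ on the second coordinate. By Lusin separation followed by a Vaught transform, they are separated by a Borel set with the same invariance. Let this set be $\mathbf\Sigma^0_\xi$.

Its vertical sections show that whenever $\neg(a\mathrel Eb)$, some invariant $\mathbf\Sigma^0_\xi$ set separates $h(a)$ from $h(b)$. If also $h(a),h(b)\in W_\xi$, then Step 2 gives $d_\xi(h(a),h(b))\ge1$.

Since $W_\xi$ is separable, $h^{-1}(W_\xi)$ is contained in countably many $E$-classes $[b_n]_E$. This inclusion is absolute, and $P\Vdash h(\tau)\in W_\xi$. So some condition forces $\tau\mathrel Eb_n$ for some $n$, and the pin is trivial.

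### 6.2. Potentially $\mathbf\Pi^0_3$ relations

After changing the topology, we are in the setting of Section 4 with $E=\bigcap_n\bigcup_mK_{nm}$, where each $K_{nm}$ is closed. For $n\in\omega$ and $p\in P$, let $C(n,p)$ be the countable set below $p$ that Theorem 5.1 gives for $(K_{nm})_m$. Take a countable elementary substructure $Q$ of the abstract pin $P$ such that $C(n,p)\subseteq Q$ for all $n$ and all $p\in Q$. Fix $y_0\in[Q]$, the value of an adequate sequence in the ground model.

Let $H\subseteq P$ be generic. In $V[H]$, for each $p\in Q$ and each $n$, there are $p'\in C(n,p)$, $q\in H$ and $m$ such that $(q,p')$ does not escape $K_{nm}$. So we can build an adequate sequence in $Q$ that contains such a $p'$ for every $n$. Let $y$ be its value.

For these $q,p',m$ we have $(\tau^H,y)\in K_{nm}$, since otherwise initial segments of $\tau^H$ and $y$ would witness escape. Hence $\tau^H\mathrel Ey$. Lemma 4.1, applied in $V[H]$, gives $y\mathrel Ey_0$. The pin is trivial, and Theorem A is proved. ∎

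## 7. Proof of Theorem B

If $G$ is CLI, its orbit relations are pinned ([H]; see also [Ka, Ch. 17]), so $\mathbb M$ reduces to none of them.

Suppose $G$ is not CLI. We construct a pin that violates Corollary 5.2. The use of an $\omega_1$-chain follows the proofs of Gao's characterization of CLI automorphism groups [G] and of its metric version [BDNT]. Shani [S] used the latter to reprove Thompson's theorem.

Let $d\le1$ be a compatible left-invariant metric on $G$, with completion $\widehat G\ne G$. Each right translation is uniformly continuous, so $G$ acts on $\widehat G$ on the right. For all $e\in\widehat G$,
$$d(eg,eg')=d(g,g').\tag{7.1}$$
A *copy* is a metric space with a right $G$-action that is equivariantly isometric to $\widehat G$. We need three facts.

**(a) A copy has exactly one dense orbit.** Suppose $e\in\widehat G$ has a dense orbit, and let $u_n\to e$ with $u_n\in G$. Given $\varepsilon>0$, choose $g$ with $d(1,eg)<\varepsilon$. Then $d(u_n^{-1},g)=d(1,u_ng)<\varepsilon$ for large $n$. So $(u_n^{-1})$ is also Cauchy. Polish groups are complete in the two-sided uniformity, so $e\in G$.

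**(b) Every copy is a proper invariant subspace of another copy.** Take $e\in\widehat G\setminus G$. By (7.1), the map $g\mapsto eg$ extends to an equivariant isometric embedding of $\widehat G$ into itself. By (a), it is not onto.

**(c) The completion of the union of a countable chain of copies is a copy.** The action extends to the completion, because the modulus of continuity of each $g$ is the same in all copies. Equation (7.1) persists. Any two nonempty open sets meet a common member of the chain, so both meet its dense orbit. By the Baire category theorem, some point $e$ of the completion has a dense orbit. The map $g\mapsto eg$ extends to the required isometry.

By (b) and (c), there is a strictly increasing chain of copies $(L_\alpha)_{\alpha<\omega_1}$. Its union $L$ is not separable, since each $L_\alpha$ is closed. So for some $\varepsilon>0$ there is an $\varepsilon$-separated set $D\subseteq L$ of size $\aleph_1$.

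Choose nonempty sets $D_n\subseteq D$ such that, for any distinct $e,e'\in D$, some $D_n$ contains $e$ but not $e'$. Define
$$\ell(e)=(d(e,D_n))_{n\in\omega}\in[0,1]^\omega.$$
For the supremum metric, $\ell$ is $1$-Lipschitz and $\ell(D)$ is an uncountable $\varepsilon$-separated set.

Let $Z$ be the set of maps $z:G\to[0,1]^\omega$ that are $1$-Lipschitz for the supremum metric. With the topology of pointwise convergence in each coordinate, $Z$ is compact and metrizable. The action $(g\cdot z)(g')=z(g^{-1}g')$ is continuous. Let $E$ be its orbit relation.

After collapsing $\omega_1$, the completion $\overline L$ of $L$ is a copy, by (c) applied to the completions of the $L_\alpha$. Extend $\ell$ continuously to $\overline L$. Let $\tau$ name the map $g\mapsto\ell(eg)$, where $e\in\overline L$ has a dense orbit. By (a), any two choices of $e$ give $E$-equivalent maps. So $\tau$ is an $E$-pin.

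Suppose $\mathbb M\not\le_B E$. Let $\{g_n\}$ be dense in $G$, and apply Corollary 5.2 to each of the $F_\sigma$ sets
$$\{(z,z'):\exists n\ \ \|z(g_j)-z'(g_n)\|_\infty\le2^{-i}\}\supseteq E.$$
We obtain a countable ground model set $R\subseteq[0,1]^\omega$ whose closure in the supremum metric is forced to contain every $\tau(g_j)$. The points $eg_j$ are dense in $\overline L$, so this closure contains $\ell(D)$. That inclusion then holds in the ground model, where $\ell(D)$ is uncountable and $\varepsilon$-separated. This is a contradiction. ∎

## 8. Proof of Theorem C

**Suppose that $f$ is a homomorphism as in the statement.** Let $\sigma$ be the pin of Corollary 2.3. Then $f(\sigma)$ is an $E$-pin. Assume it is forced to be equivalent to a ground model point $y$.

Take a countable $M\prec H_\theta$ containing these objects, with $\theta$ sufficiently large, and put $\delta=M\cap\omega_1$. An $M$-generic filter evaluates $\sigma$ as an enumeration of $\{x_\alpha:\alpha<\delta\}=X_{\prec x_\delta}$. By absoluteness, $f$ sends this branch to $[y]_E$. Two models with different values of $\delta$ contradict the hypothesis on $f$. So $E$ is unpinned.

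**Conversely, let $(P,\tau)$ be a nontrivial $E$-pin.** Take a continuous $\in$-chain $(M_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels of $H_\theta$ containing the data of Section 4. Put $P_\alpha=P\cap M_\alpha$, and fix enumerations $\nu_\alpha$.

If $\alpha<\beta$, then $[P_\alpha]\ne[P_\beta]$. Indeed, $M_\beta$ contains some $y\in[P_\alpha]$, and $P$ forces $\neg(\tau\mathrel Ey)$. An $M_\beta$-generic evaluation of $\tau$ lies in $[P_\beta]$ and is inequivalent to $y$.

Let $\pi_\alpha\in2^\omega$ list the truth values (C1) for $\alpha$. It codes the abstract pin $P_\alpha$, pulled back to $\omega$. Since $E$ is Borel, the set of pairs of codes of abstract pins with different classes is Borel. Write it as the projection of a closed set $F\subseteq2^\omega\times2^\omega\times\omega^\omega$. For $\alpha<\beta$, choose $w_{\alpha\beta}$ with $(\pi_\alpha,\pi_\beta,w_{\alpha\beta})\in F$. Add the coordinates of $w_{\alpha\beta}$ to the list (C1)–(C3), with value $0$ when $\alpha\ge\beta$.

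For $\alpha\in\Lambda$, use the continuity of the chain to choose $h_k(\alpha)<\alpha$ such that
$$\nu_\alpha(0),\dots,\nu_\alpha(k)\in P_{h_k(\alpha)}.$$
Run the construction of Section 4 with these data.

If $x\prec y$, the triples $(\pi_{\alpha_k(x)},\pi_{\alpha_k(y)},w_{\alpha_k(x)\alpha_k(y)})$ converge to a point of $F$. Its first two coordinates code $P_x$ and $P_y$. Hence $[P_x]\ne[P_y]$. By Lemma 4.2, it remains to prove that
$$P_x=\bigcup_{y\prec x}P_y\qquad\text{for every limit point }x.$$

There are infinitely many $k$ such that $x(k)=r_k$ and $x$ jumps at $k$. Otherwise, take $k$ large and $x'\prec_kx$ with $x'(k)=x(k)-1$. Then $x'(l)=x(l)-1$ for all $l\ge k$, so $x'$ is the largest strict predecessor of $x$, contrary to assumption.

Fix $i$. Choose such a $k\ge i$ beyond the position of the (C3) function for $i$ in our list. Then $x(k+1)=m_k$. Let $y\prec_{k+1}x$ satisfy $y(k+1)=r_k$. By Lemma 3.2(2),
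$$\nu_{\alpha_{k+1}(x)}(i)\in P_{\alpha_{k+1}(y)}.$$
By Lemma 3.2(1), the least index that witnesses this membership is the same at all later levels. So $\nu_x(i)\in P_y$. The reverse inclusion was shown in Section 4. ∎
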